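\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mx}{\mathfrak{X}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\dr}{\mathbf{d}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A monodromy obstruction to gluing Lie algebroids}
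\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A singular foliation that comes from a Lie algebroid on each of two open sets
need not come from a Lie algebroid on their union. This answers a question of
Laurent-Gengoux, Louis, and Ryvkin. The obstruction is found by averaging, and it
is the only one for the modules of sections that we study. It also shows that
Poisson embeddings of an orbit space cannot always be glued.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lie algebra actions, Poisson manifolds, and integrable Dirac structures all
give rise to singular foliations, that is, to locally finitely generated modules
of vector fields closed under the Lie bracket \cite{AnSk09}. In each case the
module is the image of the anchor of a Lie algebroid. Androulidakis and Zambon
\cite{AnZa13} observed that no such algebroid exists when the number of local
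generators is unbounded, and asked what happens locally and on compact manifolds.
Local existence and the passage from local to global are separate problems. The
second was posed by Laurent-Gengoux, Louis, and Ryvkin
\cite[Question 3.1.5]{LaLoRy24}: \emph{if a smooth singular foliation comes from a
Lie algebroid on each of two open sets, does it come from one on their union?}

Several nearby structures do pass from local to global. A locally free foliation
is the module of sections of a canonical Lie algebroid \cite{Debord01}. It is
shown in \cite{LaLaSt20} that every finitely generated foliation comes from an
almost Lie algebroid, and that every locally real analytic foliation of a compact
manifold comes from a Lie $\infty$-algebroid. The same paper gives an obstruction
to the existence of a Lie algebroid, but it is local and applies only to
algebroids of minimal rank. The difficulty in the gluing problem is that the two
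given algebroids may be discarded and replaced by one of arbitrarily large rank.

We show that the answer is negative. Theorem \ref{foliation} gives a family
$\F_\alpha$, $\alpha\in\R$, of real analytic singular foliations of the compact
manifold $\T^3\times S^2$, and two open sets covering this manifold, on each of
which $\F_\alpha$ is defined by an action of a finite dimensional Lie algebra.
The foliation $\F_\alpha$ comes from a Lie algebroid if and only if $\alpha$ is
rational. It follows that gluing fails on every manifold of dimension at least
five (Corollary \ref{everywhere}). Behind these examples is a general criterion.
Let $V$ be a flat vector bundle over a connected manifold of dimension at least
three and let $\ell$ be a subspace of a fiber $V_p$. Consider the pairs formed by
a vector field vanishing at $p$ and a section of $V$ whose value at $p$ lies in
$\ell$. By Theorem \ref{criterion}, these pairs are the image of a Lie algebroid
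exactly when $\ell$ has a finite orbit under the monodromy of $V$.

There is a parallel problem in singular reduction, where one asks whether a
quotient can be embedded in a Poisson manifold so that the brackets agree
\cite{LeMoSj93}. The obstructions found in \cite{Egilsson95}, \cite{Davis02}, and
\cite{McMillan11} are local and concern ambient spaces of a given dimension; for
instance, the quotient $\R^4/\Z_3$ of \cite{McMillan11} has no Poisson embedding
in $\R^{12}$ but has one in $\R^{78}$. In Theorem \ref{poisson} we exhibit a
quotient of a compact regular Poisson manifold by an involution which is the union
of two embeddable open sets and embeds in no Poisson manifold of any dimension.

Our argument resembles in part the method used by Jotz, Ratiu, and \'Sniatycki
\cite{JoRaSn11} to reduce Dirac structures. They describe a singular quotient by
the sections that descend to it, and they use averaging to determine the values
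of these sections along a stratum. In particular, such values are characterized
as vectors fixed by an isotropy group \cite[Section 5]{JoRaSn11}. The resemblance
appears twice. First, our examples come from modules spanned by the invariant
sections of an involution. Second, we consider an unknown Lie algebroid that
covers such a module. No group acts on this algebroid to begin with, but an
average along an Euler vector field produces an action of $\lie{sl}_n$ near the
fixed point $p$. At a nearby point, $\ell$ can then be recovered from the vectors
fixed by the isotropy subalgebra $\lie k\subset\lie{sl}_n$. The homomorphism from
$\lie k$ to the isotropy Lie algebra of the algebroid turns out to be rigid, and
there are only finitely many conjugacy classes of rigid homomorphisms. This
leaves finitely many possible positions for $\ell$.

The other ingredients have known origins. The use of an Euler vector field to
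turn formal solutions into smooth ones goes back to \cite{Sternberg57} and
\cite{GuSt68}; see \cite{BuLiMe19} for its role in splitting theorems and
\cite{MoZu04} for smooth Levi decompositions with compact Levi factor. The
rigidity argument is that of \cite{NiRi67}, and the cohomology that it requires is
computed by Kostant's theorem \cite{Kostant61}. The existence half of our
criterion was suggested by the left-symmetric algebroids that Davis, Hung, Ko, and
Qi \cite{DaHuKoQi26} use for vector fields vanishing to a given order at the
origin of a vector space.

Section \ref{sec:general} collects the facts on Lie algebroids that we need. The
two averaging procedures are described in Section \ref{sec:average}. Section
\ref{sec:isotropy} studies isotropy Lie algebras near a zero of the anchor and
derives the obstruction. The main theorems are proved in Section
\ref{sec:gluing}: first the criterion, then its consequences for singular
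foliations, and finally the result on orbit spaces.

\medskip
\noindent\emph{Conventions and notation.}
Manifolds and maps are smooth. Vector bundles, and in particular Lie algebroids,
are real and of finite rank. We write $\Gamma(E)$ for the space of global sections
of $E$, $\mx(N)$ for $\Gamma(TN)$, and $I_p$ for the ideal of functions vanishing
at a point $p$. Morphisms between Lie algebroids with the same base cover the
identity. We set $\T^n=(\R/2\pi\Z)^n$, $\lie{gl}_n=\lie{gl}_n(\R)$, and
$\lie{sl}_n=\lie{sl}_n(\R)$. If a Lie algebra $\lie k$ acts on a vector space $W$,
then $W^{\lie k}$ is the subspace annihilated by $\lie k$.

\section{Generalities on Lie algebroids}\label{sec:general}

\noindent\emph{Basic constructions.}
We refer to \cite{Mackenzie05} for the following facts. Let $A\to N$ be a Lie
algebroid with anchor $\rho$. The kernel $\lie g_x$ of $\rho_x$ is the
\emph{isotropy Lie algebra} at $x$, and $A$ is \emph{transitive} on a set if
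$\rho$ is surjective there. The algebroid restricts to any submanifold to which
the image of $\rho$ is tangent. If $A$ acts along a map $\phi:M\to N$, then
$\phi^*A$ is a Lie algebroid over $M$, the \emph{action algebroid}. If
$\phi:M\to N$ is transverse to $\rho$, then
\[
\phi^!A=\{(X,a)\in TM\oplus\phi^*A\mid T\phi(X)=\rho(a)\}
\]
is a Lie algebroid over $M$, and representations of $A$ pull back to it. The fiber
product over $TN$ of Lie algebroids with transverse anchors is a Lie algebroid.
So is the semidirect product $A\ltimes W$ of $A$ with a representation $W$.

\medskip
\noindent\emph{Modules of sections.}
Let $L\to N$ be a Lie algebroid and $\cL\subseteq\Gamma(L)$ a
$C^\infty(N)$-submodule. A Lie algebroid $A\to N$ \emph{covers} $\cL$ if there is
a morphism $A\to L$ mapping $\Gamma(A)$ onto $\cL$. A singular foliation
$\F\subseteq\mx(N)$ \emph{comes from a Lie algebroid} if it is covered by one,
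that is, if $\F=\rho(\Gamma(A))$. All our modules are finitely generated, and they
are restricted to open sets by restricting generators. By partitions of unity, it
makes no difference whether one works with global sections, compactly supported
sections, or sheaves. In particular, the image of a given morphism can be
computed locally.

\medskip
\noindent\emph{Flat bundles.}
Let $V$ be a vector bundle with a flat connection $\nabla$ over a connected
manifold $N$. Parallel transport along the loops at $p$ defines the
\emph{monodromy group}, a subgroup of $\operatorname{GL}(V_p)$. The Lie algebroid
$TN\ltimes V$ has the bracket
\[
[(X,v),(Y,w)]=([X,Y],\nabla_Xw-\nabla_Yv).
\]
A morphism $A\to TN\ltimes V$ is a pair $(\rho,\chi)$, where $\rho$ is the anchor
of $A$ and $\chi:A\to V$ is a bundle map such that
\begin{equation}\label{cocycle}
\chi([a,b])=\nabla_{\rho(a)}\chi(b)-\nabla_{\rho(b)}\chi(a)
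\qquad\text{for all } a,b\in\Gamma(A).
\end{equation}
In particular, $\chi$ vanishes on $[\lie g_x,\lie g_x]$.

\begin{lemma}\label{transport}
Let $(\rho,\chi):A\to TN\ltimes V$ be a morphism. Consider a loop at $x$ contained
in an open set on which $A$ is transitive, and let $h\in\operatorname{GL}(V_x)$ be
its monodromy. Then $\lie g_x$ has an automorphism $\tilde h$ with
$\chi\circ\tilde h=h\circ\chi$.
\end{lemma}

\begin{proof}
On this open set choose a bundle map $\gamma:TN\to A$ with
$\rho\circ\gamma=\operatorname{Id}$. Then $\nabla'_Xa=[\gamma(X),a]$ is a
connection on $\ker\rho$. The fiberwise bracket is parallel by the Jacobi
identity, and $\chi(\nabla'_Xa)=\nabla_X\chi(a)$ by \eqref{cocycle}. Take for
$\tilde h$ the parallel transport of $\nabla'$ along the loop.
\end{proof}

Given a nonempty finite set $\Sigma\subset N$ and a family $\ell$ of subspaces
$\ell_p\subseteq V_p$, $p\in\Sigma$, we define
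\begin{equation}\label{module}
\cL(\Sigma,\ell)=\{(X,v)\in\Gamma(TN\ltimes V)\mid
X(p)=0,\ v(p)\in\ell_p \text{ for all } p\in\Sigma\}.
\end{equation}
This module is closed under the bracket, since the bracket of two of its elements
vanishes on $\Sigma$.

\section{Invariant sections and averages}\label{sec:average}

\subsection{The average over an involution}
Modules of the form \eqref{module} appear when one passes to a quotient. The next
lemma is an elementary counterpart of the description of invariant sections in
\cite[Section 5]{JoRaSn11}.

\begin{lemma}\label{involution}
Let $L\to N$ be a vector bundle over a compact manifold. Let $\tau$ be an
automorphism of $L$ of order two whose fixed point set $\Sigma$ in $N$ is finite.
The module spanned by the $\tau$-invariant sections consists of all sections whose
values on $\Sigma$ are fixed by $\tau$.
\end{lemma}

\begin{proof}
One inclusion is clear, and the other can be checked locally. A section $a$ with
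small support near a point outside $\Sigma$ agrees near that point with the
invariant section $a+\tau^*a$. At $p\in\Sigma$, extend a basis of eigenvectors of
$\tau$ in $L_p$ to sections $a_j$, and replace $a_j$ by
$\frac12(a_j\pm\tau^*a_j)$ according to the eigenvalue. This gives a frame near
$p$ consisting of even and odd sections. Since $p$ is an isolated fixed point,
$\tau$ acts by $-1$ on $T_pN$, and the same procedure gives odd functions $x_k$
that are coordinates at $p$. A section whose value at $p$ is fixed by $\tau$ is,
near $p$, a combination of the even $a_j$ and of the products $x_ka_j$ with $a_j$
odd. All of these are invariant.
\end{proof}

\begin{example}\label{torus}
Let $N=\T^3$ with angles $\theta_1,\theta_2,\theta_3$, let $\alpha\in\R$, and let
$V=N\times\C$ be the real plane bundle with connection
$\nabla=\dr-i\alpha\,\dr\theta_1$. The local flat sections are the constant
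multiples of $e^{i\alpha\theta_1}$, so the monodromy group is generated by the
rotation through $2\pi\alpha$. The map $\theta\mapsto-\theta$ and complex
conjugation define an involution of $TN\ltimes V$. Its fixed point set in $N$ is
$\Sigma=\{0,\pi\}^3$. By Lemma \ref{involution}, the invariant sections span the
module
\[
\cL_\alpha=\cL(\Sigma,\ell),\qquad \ell_p=\R\subset\C .
\]
The functions $\sin\theta_j$ generate the ideal of $\Sigma$, so $\cL_\alpha$ is
generated by the invariant sections
\[
(0,1),\qquad \sin\theta_j\,(0,i),\qquad \sin\theta_j\,(\partial_{\theta_k},0),
\qquad 1\le j,k\le3 .
\]
The line $\ell_p$ has a finite monodromy orbit if and only if $\alpha$ is
rational. If $\alpha$ has denominator $q$ in lowest terms, the orbit has at least
$q/2$ elements.
\end{example}

\subsection{The average along an Euler vector field}
Let $B\subset\R^n$ be an open ball centered at $0$ and let
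$\mathcal E=\sum_jx_j\partial_{x_j}$. An \emph{Euler operator} on a vector bundle
$E\to B$ is an $\R$-linear map $D:\Gamma(E)\to\Gamma(E)$ such that
$D(fs)=\mathcal E(f)s+fDs$ for all functions $f$ and sections $s$. For a nonzero
real polynomial $q$ we set
\[
\Gamma_q(E)=\bigcup_{k\ge1}\ker q(D)^k .
\]
The average over a circle action is the projection onto the kernel of its
generator along the image. We now construct a projection of this kind for $D$.

\begin{proposition}\label{euler}
Let $D$ be an Euler operator on $E\to B$.
\begin{enumerate}
\item Each space $\Gamma_q(E)$ is finite dimensional.
\item There is a $q$ for which evaluation at $0$ maps $\Gamma_q(E)$ onto the fiber
$E_0$.
\item For all large $k$ we have $\Gamma(E)=\ker D^k\oplus D^k\Gamma(E)$, and both
summands are independent of $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Trivialize $E$, so that $D=\mathcal E+C$ for a matrix valued function $C$. Let
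$\Gamma^{(m)}$ be the space of sections whose derivatives of order less than $m$
vanish at $0$, and let $\Gamma^{(\infty)}=\bigcap_m\Gamma^{(m)}$. These spaces are
preserved by $D$.

We first show that $D$ is bijective on $\Gamma^{(\infty)}$. For $t\ge0$ define
$\Psi(t,x)$ and $S_t$ by
\[
\partial_t\Psi(t,x)=-\Psi(t,x)C(e^{-t}x),\quad \Psi(0,x)=\operatorname{Id},
\quad (S_ts)(x)=\Psi(t,x)s(e^{-t}x).
\]
Uniqueness of solutions gives $\Psi(t+t',x)=\Psi(t,x)\Psi(t',e^{-t}x)$. Hence
$S_{t+t'}=S_tS_{t'}$ and
\[
\frac{d}{dt}S_ts=-S_tDs=-DS_ts .
\]
By Gronwall's inequality, each $x$-derivative of $\Psi$ grows at most
exponentially in $t$, locally uniformly in $x$. If $s\in\Gamma^{(\infty)}$, each
$x$-derivative of $s(e^{-t}x)$ decays faster than every exponential, again locally
uniformly. So $S_ts\to0$, and $Gs=\int_0^\infty S_ts\,dt$ converges with all its
derivatives to an element of $\Gamma^{(\infty)}$. Integrating the last display
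gives $GDs=DGs=s$. The argument applies equally to $D-\lambda$, $\lambda\in\C$, on
the complexified bundle. Therefore $q(D)$ is bijective on $\Gamma^{(\infty)}$ for
every $q\ne0$.

By Borel's theorem, $\Gamma^{(m)}/\Gamma^{(\infty)}$ is the space of formal series
of order at least $m$. On $\Gamma^{(j)}/\Gamma^{(j+1)}$ the operator $D$ acts as
$j+C(0)$. Given $q$, choose $m\ge1$ such that $q(j+C(0))$ is invertible for all
$j\ge m$. Solving degree by degree, we see that $q(D)$ is bijective on
$\Gamma^{(m)}/\Gamma^{(\infty)}$, and hence on $\Gamma^{(m)}$.

Let $Q=\Gamma(E)/\Gamma^{(m)}$, a finite dimensional space. By the bijectivity
just proved, for every $k$ the kernel of $q(D)^k$ in $\Gamma(E)$ maps
isomorphically onto its kernel in $Q$, and the image of $q(D)^k$ in $\Gamma(E)$ is
the preimage of its image in $Q$. This proves (1). For $q(t)=t$, the Fitting
decomposition of $Q$ gives (3). Finally, let $q$ be the characteristic polynomial
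of $C(0)$. For large $k$ we have $Q=\ker q(D)^k\oplus q(D)^kQ$. The second summand
maps to zero in $E_0$, because $q(C(0))=0$. So the first maps onto $E_0$, which
proves (2).
\end{proof}

We call the projection $\Av:\Gamma(E)\to\ker D^k$ given by (3) the \emph{average}
along $D$. A linear map that intertwines two Euler operators respects the kernels
and the images of their powers. It therefore commutes with the averages.

\section{Isotropy Lie algebras near a zero of the anchor}\label{sec:isotropy}

\subsection{Rigid homomorphisms}
A homomorphism $\sigma:\lie k\to\lie g$ of finite dimensional real Lie algebras
makes $\lie g$ a $\lie k$-module. We call $\sigma$ \emph{rigid} if
$H^1(\lie k,\lie g)=0$ for this module structure. Let $\Int(\lie g)$ be the
connected Lie group of inner automorphisms of $\lie g$.

\begin{lemma}\label{finite}
Given $\lie k$ and $r$, there is a number $c(\lie k,r)$ with the following
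property. If $\dim\lie g\le r$, then the rigid homomorphisms $\lie k\to\lie g$
form at most $c(\lie k,r)$ orbits under $\Int(\lie g)$.
\end{lemma}

\begin{proof}
The orbit of a rigid $\sigma$ is open in the set of all homomorphisms
\cite{NiRi67}. We recall the reason. The homomorphisms are the zeros of the map
$\Phi(\sigma)(\xi,\eta)=[\sigma\xi,\sigma\eta]-\sigma[\xi,\eta]$, and the kernel of
$T_\sigma\Phi$ is the space $Z^1$ of cocycles. Composing $\Phi$ with a projection
onto the image of $T_\sigma\Phi$, we see that the homomorphisms near $\sigma$ lie
in a submanifold with tangent space $Z^1$ at $\sigma$. The orbit map sends a
neighborhood of the identity into this submanifold. The image of its differential
is the space $B^1$ of coboundaries, which equals $Z^1$, so it is a submersion.

The orbits of rigid homomorphisms are thus open and connected, so they are the
connected components of the set of rigid homomorphisms. This set is defined by
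$\Phi(\sigma)=0$ and $\dim Z^1=\dim B^1$. These conditions are semialgebraic in
$\sigma$ and the structure constants of $\lie g$. The number of connected
components of the members of a semialgebraic family is finite and bounded
\cite[Theorems 2.4.5 and 9.3.2]{BoCoRo98}.
\end{proof}

\subsection{The stabilizer of a vector}
From now on $n\ge3$, the standard basis of $\R^n$ is $e_1,\dots,e_n$, and
\[
\lie k=\{\xi\in\lie{sl}_n\mid\xi e_1=0\}=\lie{sl}_{n-1}\ltimes\lie n,
\]
where $\lie n$ is spanned by the elementary matrices $E_{1j}$, $j\ge2$.

\begin{lemma}\label{kostant}
Let $W$ be a finite dimensional $\lie{sl}_n$-module.
\begin{enumerate}
\item We have $H^1(\lie k,W)=0$.
\item If $W^{\lie{sl}_n}=0$, then $W^{\lie k}\subseteq\lie k\cdot W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may complexify and assume that $W$ is irreducible, with highest weight
$\lambda=\sum_ja_j\omega_j$, where the $\omega_j$ are the fundamental weights and
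$a_j\ge0$.

(1) The algebra $\lie n$ is the nilradical of the maximal parabolic subalgebra
attached to the first simple root $\beta_1$. Kostant's theorem
\cite[Theorem 5.14]{Kostant61} says in this case that $H^1(\lie n,W)$ is the
irreducible module over the Levi factor with highest weight
$\lambda-(a_1+1)\beta_1$. On the second simple coroot, which lies in
$\lie{sl}_{n-1}$, this weight has the value $a_1+a_2+1>0$. So the last term of the
inflation-restriction sequence
\[
H^1(\lie{sl}_{n-1},W^{\lie n})\longrightarrow H^1(\lie k,W)\longrightarrow
H^1(\lie n,W)^{\lie{sl}_{n-1}}
\]
vanishes. The first term vanishes by Whitehead's lemma.

(2) Let $h=\operatorname{diag}(n-1,-1,\dots,-1)$. Then
$\lie{sl}_n=\lie n\oplus\lie p$, where $\ad h$ is positive on $\lie n$ and
$\lie p$ is the sum of its nonpositive eigenspaces. The lowest eigenspace $W_-$ of
$h$ in $W$ is stable under $\lie p$. By the Poincar\'e--Birkhoff--Witt theorem,
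$W=U(\lie n)W_-$, so all other eigenspaces lie in $\lie n\cdot W$. If $\lie n$
annihilated a nonzero $w\in W_-$, we would have $W=U(\lie p)w\subseteq W_-$. Then
$h$ would act as a scalar of trace zero, and $W$ would be trivial. Since
$W^{\lie n}$ is stable under $h$, we conclude that
$W^{\lie k}\subseteq W^{\lie n}\subseteq\lie n\cdot W$.
\end{proof}

\subsection{Standard zeros}
Let $T$ be one of the two $\lie{gl}_n$-modules $\R^n$ and $\R^n\oplus(\R^n)^*$.
The second is needed only in Subsection \ref{sub:poisson}. For $\xi\in\lie{gl}_n$
let $\xi_T$ be the linear vector field $\xi_T(y)=-\xi\cdot y$. The map
$\xi\mapsto\xi_T$ is a homomorphism of Lie algebras. If $\xi_T(y)=0$, then
$[\xi_T,X](y)=\xi\cdot X(y)$ for every vector field $X$.

\begin{definition}
Let $(\rho,\chi):A\to TN\ltimes V$ be a morphism. A point $p\in N$ is a
\emph{standard zero} if $\rho_p=0$ and there is a chart centered at $p$, with
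values in $T$ for some $n\ge3$, on which every $(\xi_T,0)$, $\xi\in\lie{gl}_n$, is
the image of a section of $A$.
\end{definition}

Near $p$ we identify the fibers of $V$ with $V_p$ by means of $\nabla$.

\begin{proposition}\label{marker}
Let $p$ be a standard zero, and assume that $A$ is transitive on a punctured
neighborhood of $p$. Let $x$ be the point $te_1$ of the chart, with $t>0$
sufficiently small. Then there is a rigid homomorphism $\sigma:\lie k\to\lie g_x$
such that
\[
\chi\big(\lie g_x^{\sigma(\lie k)}\big)=\chi(A_p).
\]
\end{proposition}

\begin{proof}
We may assume that $N$ is the chart $B\times B'$, where $B\subset\R^n$ is a ball
and $B'$ is a point or a ball in $(\R^n)^*$. Identify $B$ with $B\times\{0\}$ and
let $I$ be its ideal. (If $T=\R^n$, then $I=0$.)

\emph{Step 1: an action of $\lie{sl}_n$.}
For a vector bundle $E\to N$ put $J(E)=\Gamma(E)/I^2\Gamma(E)$. By Taylor's
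formula in the variables of $B'$, this is the space of sections of a vector bundle
over $B$. The sections of $A$ whose anchor is tangent to $B$ form a Lie algebra in
which $I^2\Gamma(A)$ is an ideal. The same holds for $TN\ltimes V$, and
$(\rho,\chi)$ induces a homomorphism between the two quotients. Hence
\[
\lie e=\{a\in J(A)\mid(\rho,\chi)(a)=(\xi_T,0)\text{ in }J(TN\oplus V)
\text{ for some }\xi\in\lie{gl}_n\}
\]
is a Lie algebra, and $a\mapsto\xi$ is a homomorphism
$\lambda:\lie e\to\lie{gl}_n$. It is surjective because $p$ is a standard zero.

Choose $\varepsilon\in\Gamma(A)$ with
$(\rho,\chi)(\varepsilon)=((-\operatorname{Id})_T,0)$. Its anchor is tangent to
$B$ and projects to the Euler vector field of $B$. So $D=[\varepsilon,\cdot\,]$
induces an Euler operator on $J(A)$. Likewise, the bracket with
$((-\operatorname{Id})_T,0)$ induces an Euler operator on $J(TN\oplus V)$, and
$(\rho,\chi)$ intertwines the two. The second operator annihilates each
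$(\xi_T,0)$, so these elements are equal to their averages. It follows that
\[
\Av(a)\in\lie e\quad\text{and}\quad\lambda(\Av(a))=\lambda(a)
\qquad\text{for all }a\in\lie e .
\]
Let $\lie l$ be the set of elements of $\lie e$ annihilated by a power of $D$. It
is a subalgebra, because $D$ is a derivation of $\lie e$. It is finite dimensional
by Proposition \ref{euler}, and we have just shown that
$\lambda(\lie l)=\lie{gl}_n$.

By Levi's theorem there is a homomorphism $\lie{sl}_n\to\lie l$,
$\xi\mapsto\hat\xi$, with $\lambda(\hat\xi)=\xi$. Then
$\lambda:\lie l\to\lie{gl}_n$ is a surjection of $\lie{sl}_n$-modules. By complete
reducibility there is $\varepsilon'\in\lie l$ with
\begin{equation}\label{central}
\lambda(\varepsilon')=-\operatorname{Id},\qquad[\hat\xi,\varepsilon']=0
\quad\text{for all }\xi\in\lie{sl}_n .
\end{equation}

\emph{Step 2: an equivariant frame.}
A section of $A$ with anchor tangent to $B$ preserves $I\Gamma(A)$ under the
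bracket, and $[I^2\Gamma(A),\Gamma(A)]\subseteq I\Gamma(A)$. So $\lie e$ acts on
$\Gamma(A|_B)=\Gamma(A)/I\Gamma(A)$. The action of $\varepsilon$ is an Euler
operator, again denoted by $D$. For $w\in\Gamma(A|_B)$ and $\xi\in\lie{sl}_n$ we
have, along $B$,
\begin{equation}\label{equivariance}
\rho(\hat\xi\cdot w)=[\xi_T,\rho(w)],\qquad
\chi(\hat\xi\cdot w)=\xi_T(\chi(w)).
\end{equation}
Here $\chi(w)$ is viewed as a function $B\to V_p$. The second formula follows from
\eqref{cocycle}, since $\chi(\hat\xi)$ vanishes to second order along $B$.

Choose $q$ as in Proposition \ref{euler}(2) for the bundle $A|_B$. If
$a\in\lie l$ and $\mu\in\C$, then
\[
(D-\mu)^m(a\cdot w)=\sum_{j=0}^m\binom mj(D^ja)\cdot(D-\mu)^{m-j}w .
\]
Thus $\lie l$ preserves each generalized eigenspace of $D$ in the complexification
of $\Gamma(A|_B)$. In particular $\Gamma_q(A|_B)$ is a finite dimensional
$\lie{sl}_n$-module. The sections vanishing at $p$ form a submodule, since
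$\xi_T(p)=0$. Let $W$ be a complementary submodule. Evaluation $W\to A_p$ is
bijective, and hence so is evaluation $W\to A_x$ for small $t$.

\emph{Step 3: rigidity.}
If $\xi\in\lie k$, then $\xi_T(x)=0$. Therefore $\sigma(\xi)=\hat\xi(x)$ defines a
homomorphism $\sigma:\lie k\to\lie g_x$, and the action of $\lie k$ on sections
induces an action on the fiber $A_x$. On $\lie g_x$ this action is
$\ad\circ\,\sigma$. Evaluation $W\to A_x$ is an isomorphism of $\lie k$-modules.
By \eqref{equivariance} and transitivity at $x$,
\[
0\longrightarrow\lie g_x\longrightarrow A_x\overset{\rho}{\longrightarrow}T
\longrightarrow0
\]
is an exact sequence of $\lie k$-modules. It yields the exact sequence
\[
A_x^{\lie k}\longrightarrow T^{\lie k}\longrightarrow H^1(\lie k,\lie g_x)
\longrightarrow H^1(\lie k,W).
\]
The last term is zero by Lemma \ref{kostant}(1). We have
$(\R^n)^{\lie k}=\R e_1$, and $\lie k$ annihilates no nonzero covector because
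$\lie k\cdot\R^n=\R^n$. So $T^{\lie k}=\R e_1$. By \eqref{central}, the vector
$\varepsilon'(x)$ lies in $A_x^{\lie k}$ and has anchor $te_1$. The first map is
therefore onto, and $H^1(\lie k,\lie g_x)=0$.

\emph{Step 4: the fixed vectors.}
Step 3 also shows that
$A_x^{\lie k}=\lie g_x^{\sigma(\lie k)}\oplus\R\varepsilon'(x)$. Since
$\chi(\varepsilon'(x))=0$, it remains to prove that
$\chi(A_x^{\lie k})=\chi(A_p)$. Write $W=W_0\oplus W_1$, where
$W_0=W^{\lie{sl}_n}$ and $W_1=\lie{sl}_n\cdot W$. Then
$W^{\lie k}=W_0\oplus W_1^{\lie k}$. We draw three conclusions from the second
formula in \eqref{equivariance}.

If $w\in W_1$, then $\chi(w)(p)=0$, because all $\xi_T$ vanish at $p$. If
$w\in W_1^{\lie k}$, then $w\in\lie k\cdot W$ by Lemma \ref{kostant}(2), so
$\chi(w)(x)=0$. If $w\in W_0$, then $\chi(w)$ is constant, because the vector
fields $\xi_T$, $\xi\in\lie{sl}_n$, span the tangent spaces of the connected set
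$B\setminus\{0\}$. Consequently
\[
\chi(A_x^{\lie k})=\{\chi(w)(x)\mid w\in W_0\}
=\{\chi(w)(p)\mid w\in W_0\}=\chi(A_p).\qedhere
\]
\end{proof}

\subsection{Finiteness of the monodromy orbit}

\begin{theorem}\label{obstruction}
Let $V$ be a flat vector bundle over a connected manifold $N$ and let
$(\rho,\chi):A\to TN\ltimes V$ be a morphism of Lie algebroids. Assume that $A$ is
transitive outside a finite set and that $p$ is a standard zero. Then the subspace
$\chi(A_p)\subseteq V_p$ has a finite orbit under the monodromy group. The size of
the orbit is bounded in terms of $\dim N$ and the rank of $A$.
\end{theorem}

\begin{proof}
Choose $x$ as in Proposition \ref{marker}, and consider the following set of
subspaces of $V_x$:
\[
\mathcal S=\big\{\chi\big(\lie g_x^{\sigma(\lie k)}\big)\ \big|\
\sigma:\lie k\to\lie g_x\text{ is a rigid homomorphism}\big\}.
\]
The map $\chi$ vanishes on $[\lie g_x,\lie g_x]$, so it is invariant under
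$\Int(\lie g_x)$. Conjugate homomorphisms thus give the same subspace. By Lemma
\ref{finite}, $\mathcal S$ has at most $c(\lie k,\operatorname{rank}A)$ elements.

Since $\dim N\ge3$, every element $h$ of the monodromy group at $x$ is represented
by a loop that avoids the given finite set. Let $\tilde h$ be the automorphism of
Lemma \ref{transport}. If $\sigma$ is rigid, then so is $\tilde h\circ\sigma$, and
\[
\chi\big(\lie g_x^{\tilde h\sigma(\lie k)}\big)
=\chi\big(\tilde h(\lie g_x^{\sigma(\lie k)})\big)
=h\big(\chi(\lie g_x^{\sigma(\lie k)})\big).
\]
So $\mathcal S$ is invariant under the monodromy group. It contains $\chi(A_p)$ by
Proposition \ref{marker}.
\end{proof}

\section{Gluing of Lie algebroids}\label{sec:gluing}

\subsection{The special case of vector fields vanishing at a point}
For the converse of Theorem \ref{obstruction} we need a global substitute for the
action of $\lie{gl}_n$ on $\R^n$. We first construct it on a sphere. As in
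\cite{DaHuKoQi26}, the construction rests on a left-symmetric product, which here
is matrix multiplication.

\begin{proposition}\label{point}
Let $p$ be a point of an $n$-dimensional manifold $N$. There exist a Lie algebroid
$B_p\to N$, a representation $E_p$ of $B_p$, and a morphism of representations
$s_p:E_p\to N\times\R$ to the trivial representation such that
\[
\rho(\Gamma(B_p))=I_p\,\mx(N),\qquad s_p(\Gamma(E_p))=I_p .
\]
\end{proposition}

\begin{proof}
Write the points of $\R^{n+1}$ as columns $y$. Give the square matrices of size
$n+1$ the bracket $[\mu_1,\mu_2]=\mu_2\mu_1-\mu_1\mu_2$, so that the vector fields
$X_\mu(y)=\mu y$ define an action. This Lie algebra acts on rows $w$, on square
matrices $m$, and on bilinear forms $\beta$ by
\[
\mu\cdot w=w\mu,\qquad\mu\cdot m=m\mu,\qquad
\mu\cdot\beta=\mu^{\mathsf T}\beta+\beta\mu .
\]
The identity map is a $1$-cocycle with values in the second module, and
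$(m,m')\mapsto m^{\mathsf T}m'$ is an equivariant pairing from the second module
to the third. Hence
\[
c(\mu_1,\mu_2)=\mu_2^{\mathsf T}\mu_1-\mu_1^{\mathsf T}\mu_2 ,
\]
which is the cup square of the identity up to sign, is a $2$-cocycle with values
in the skew forms. Let $\lie a$ be the corresponding abelian extension. Its
elements are pairs $(\mu,\beta)$ with $\beta$ skew, and it acts on $\R^{n+1}$
through $\mu$. In the action algebroid, the bracket of two sections
$(\mu_j,\beta_j)$ with anchors $X_j$ is the pair
\begin{align*}
\mu&=X_1(\mu_2)+\mu_2\mu_1-X_2(\mu_1)-\mu_1\mu_2,\\
\beta&=X_1(\beta_2)+\mu_1\cdot\beta_2-X_2(\beta_1)-\mu_2\cdot\beta_1
+c(\mu_1,\mu_2).
\end{align*}

Let $\nu(y)=y+e_1$ and let $S=\{y\mid|\nu(y)|=1\}$. This is a sphere through $0$
with unit normal $\nu$. Set
\[
B=\{(y,\mu,\beta)\in S\times\lie a\mid\nu^{\mathsf T}\mu=y^{\mathsf T}\beta\}.
\]
This is a vector bundle over $S$, since $\mu\mapsto\nu^{\mathsf T}\mu$ is onto.
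Its anchor is tangent to $S$, since
$\nu^{\mathsf T}\mu y=y^{\mathsf T}\beta y=0$. Take two sections of $B$.
Differentiate $\nu^{\mathsf T}\mu_2=y^{\mathsf T}\beta_2$ along $X_1$, using
$X_1(\nu)=X_1(y)=\mu_1y$, and add
$\nu^{\mathsf T}\mu_2\mu_1=y^{\mathsf T}\beta_2\mu_1$. The result is
\[
\nu^{\mathsf T}\big(X_1(\mu_2)+\mu_2\mu_1\big)
=y^{\mathsf T}\big(X_1(\beta_2)+\mu_1\cdot\beta_2-\mu_1^{\mathsf T}\mu_2\big).
\]
Subtracting the same identity with the indices exchanged, we see that the bracket
of the two sections lies in $B$. So $B$ is a Lie algebroid over $S$.

The anchor of $B$ vanishes at $0$. If $X\in\mx(S)$ is written as a column and $w$
is a row, then $(Xw,0)$ is a section of $B$ with anchor $(wy)X$. The linear
functions $wy$ generate $I_0$, so $\rho(\Gamma(B))=I_0\,\mx(S)$. The trivial
bundle $E$ of rows is a representation of $B$, on whose sections $(\mu,\beta)$
acts by $w\mapsto X_\mu(w)+w\mu$. The map $s(w)=wy$ is a morphism to the trivial
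representation, with image $I_0$.

Finally, by collapsing the complement of a coordinate ball, choose a smooth map
$\phi:N\to S$ that is a local diffeomorphism at $p$ and satisfies
$\phi^{-1}(0)=\{p\}$. It is transverse to the anchor, because $B$ is transitive
outside $0$. Then $B_p=\phi^!B$, $E_p=\phi^*E$, and $s_p=\phi^*s$ have the
required properties.
\end{proof}

\subsection{The general criterion}

\begin{theorem}\label{criterion}
Let $V$ be a flat vector bundle over a connected manifold $N$ of dimension at
least three. Let $\Sigma\subset N$ be finite and nonempty, and let
$\ell_p\subseteq V_p$, $p\in\Sigma$, be subspaces. The module $\cL(\Sigma,\ell)$
is covered by a Lie algebroid if and only if every $\ell_p$ has a finite orbit
under the monodromy group. The sizes of these orbits are then bounded in terms of
$\dim N$ and the rank of the algebroid.
\end{theorem}

\begin{proof}
Suppose that $(\rho,\chi):A\to TN\ltimes V$ has image $\cL(\Sigma,\ell)$. Then $A$
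is transitive outside $\Sigma$. Each $p\in\Sigma$ is a standard zero with
$T=\R^{\dim N}$, and $\chi(A_p)=\ell_p$. So Theorem \ref{obstruction} applies.

Conversely, suppose that all the orbits are finite. The stabilizers of the
$\ell_p$ have finite index in the fundamental group. There is therefore a finite
regular covering $\tilde N\to N$, with deck group $G$, having the following
property: for each point $q$ of the preimage $\tilde\Sigma$ of $\Sigma$, the
lifted subspace $\ell_q$ extends to a flat subbundle $V^q$ of the lifted bundle
$\tilde V$. Choose $(B_q,E_q,s_q)$ over $\tilde N$ as in Proposition \ref{point}
for one point $q$ of each $G$-orbit in $\tilde\Sigma$, and transport these data to
the other points by the free action of $G$.

Let $B$ be the fiber product of the $B_q$ over $T\tilde N$. At each point, at most
one of the anchors fails to be surjective. So $B$ is a Lie algebroid, and its
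anchor maps $\Gamma(B)$ onto the vector fields that vanish on $\tilde\Sigma$. It
acts on $E_q$ through $B_q$, and on $\tilde V$ and $V^q$ through its anchor and
$\nabla$. Consider the representation
\[
W=\Big(\bigotimes_{r\in\tilde\Sigma}E_r\Big)\otimes\tilde V\ \oplus\
\bigoplus_{q\in\tilde\Sigma}\Big(\bigotimes_{r\ne q}E_r\Big)\otimes V^q .
\]
The maps $s_r$ define a morphism of representations $\kappa:W\to\tilde V$. It is
onto outside $\tilde\Sigma$. Near $q\in\tilde\Sigma$ its image on sections is
$I_q\Gamma(\tilde V)+\Gamma(V^q)$, which is the module of sections whose value at
$q$ lies in $\ell_q$. Hence
\[
B\ltimes W\longrightarrow T\tilde N\ltimes\tilde V,\qquad
(b,w)\longmapsto(\rho(b),\kappa(w)),
\]
is a morphism with image $\cL(\tilde\Sigma,\ell)$. The group $G$ acts on
$B\ltimes W$ by automorphisms, permuting the factors and the summands, and the
morphism is equivariant. The quotient $(B\ltimes W)/G$ is a Lie algebroid over $N$
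that covers $\cL(\Sigma,\ell)$.
\end{proof}

\subsection{Singular foliations}
Let $S^2=\C\cup\{\infty\}$, with coordinate $z=u+iv$. The vector fields
$\partial_u$, $\partial_v$, and $R=u\partial_v-v\partial_u$ are infinitesimal
M\"obius transformations. They are real analytic on $S^2$ and vanish at $\infty$.
On $M=\T^3\times S^2$ set
\begin{equation}\label{theta}
\Theta_1=\partial_{\theta_1}+\alpha R,\qquad
\Theta_2=\partial_{\theta_2},\qquad\Theta_3=\partial_{\theta_3},
\end{equation}
and let $\F_\alpha$ be the $C^\infty(M)$-module generated by
\[
\partial_u,\qquad\sin\theta_j\,\partial_v,\qquad\sin\theta_j\,\Theta_k,
\qquad1\le j,k\le3 .
\]
With $\Sigma=\{0,\pi\}^3$, the manifold $M$ is the union of the open sets
\[
U_1=(\T^3\setminus\Sigma)\times S^2,\qquad
U_2=\{\theta\mid\cos\theta_1\cos\theta_2\cos\theta_3\ne0\}\times S^2 .
\]

\begin{theorem}\label{foliation}
The module $\F_\alpha$ is a singular foliation with the following properties.
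\begin{enumerate}
\item On $U_1$ and on $U_2$ it comes from actions of Lie algebras of dimensions
$5$ and $13$, respectively.
\item If $\alpha$ is irrational, it comes from no Lie algebroid on $M$, nor on any
neighborhood of $\T^3\times\{\infty\}$.
\item If $\alpha$ is rational, it comes from a Lie algebroid on $M$. The least
rank of such an algebroid tends to infinity with the denominator of $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L=T\T^3\ltimes V$ be the Lie algebroid of Example \ref{torus}. The only
brackets among $\Theta_1,\Theta_2,\Theta_3,\partial_u,\partial_v$ that can be
nonzero are
\[
[\Theta_1,\partial_u]=-\alpha\,\partial_v,\qquad
[\Theta_1,\partial_v]=\alpha\,\partial_u .
\]
They agree with $\nabla_{\partial_{\theta_1}}1=-\alpha i$ and
$\nabla_{\partial_{\theta_1}}i=\alpha$. So the assignment
\[
(\partial_{\theta_k},0)\mapsto\Theta_k,\qquad(0,1)\mapsto\partial_u,\qquad
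(0,i)\mapsto\partial_v
\]
is an action of $L$ along the projection $\pr:M\to\T^3$. The module $\F_\alpha$ is
spanned by the image of the Lie algebra $\cL_\alpha$. It is thus closed under the
bracket.

(1) On $U_1$ the functions $\sin\theta_j$ have no common zero. So $\F_\alpha$ is
generated there by the five vector fields above, which span a Lie algebra. The
projection of $U_2$ to $\T^3$ consists of eight disjoint cubes, centered at the
points $p\in\Sigma$. On such a cube put $x_j=\theta_j-\theta_j(p)$, with
$|x_j|<\pi/2$. The sections $w_1=e^{i\alpha x_1}$ and $w_2=iw_1$ form a flat frame
of $V$, and $w_1(p)$ spans $\ell_p$. Hence $\cL_\alpha$ is generated on the cube by
\[
(x_j\partial_{x_k},0),\qquad(0,w_1),\qquad(0,x_jw_2).
\]
These sections span a copy of the Lie algebra
$\lie{gl}_3\ltimes(\R\oplus(\R^3)^*)$, which has dimension $13$ and is the same
for all eight cubes. Its action on $U_2$ defines $\F_\alpha$.

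(2) Suppose that $\F_\alpha$ comes from a Lie algebroid $A$ on a neighborhood of
$N=\T^3\times\{\infty\}$. The anchor of the action algebroid $\pr^*L$ is injective
on the dense set $z\ne\infty$, so it is injective on sections. Its image contains
$\F_\alpha$. The anchor of $A$ therefore factors uniquely through a morphism
$A\to\pr^*L$, whose image is the module spanned by $\pr^*\cL_\alpha$. Both anchors
are tangent to $N$, and $(\pr^*L)|_N=L$. So $A|_N$ covers $\cL_\alpha$. By Theorem
\ref{criterion} and Example \ref{torus}, $\alpha$ is rational, and its denominator
is bounded in terms of the rank of $A$.

(3) If $\alpha$ is rational, Theorem \ref{criterion} gives a Lie algebroid
$A\to\T^3$ that covers $\cL_\alpha$. It acts on $M$ through $L$, and $\F_\alpha$
comes from the action algebroid $\pr^*A$. The assertion about the rank was proved
in (2).
\end{proof}

The failure of gluing does not depend on the topology of the ambient manifold.

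\begin{corollary}\label{everywhere}
Every nonempty manifold $M'$ of dimension $d\ge5$ carries a finitely generated
singular foliation that comes from a Lie algebroid on each of two open sets
covering $M'$, but does not come from a Lie algebroid on $M'$.
\end{corollary}

\begin{proof}
Let $\Delta\subset S^2$ be a disc around $\infty$ and $\Delta'\subset\R^{d-5}$ a
ball around $0$. Since $\T^3$ embeds in $\R^4$ with trivial normal bundle, we can
identify $O=\T^3\times\Delta\times\Delta'$ with an open subset of $M'$. Choose
$f\in C^\infty_c(O)$ equal to $1$ near $\T^3\times\{\infty\}\times\{0\}$, and fix
an irrational $\alpha$. Let $\F'$ be generated by the products of $f$ with the
generators of $\F_\alpha$, extended by zero to $M'$.

For $j=1,2$, let $O_j$ be the preimage of $U_j$ in $O$, and consider the action
algebroid over $O_j$ given by Theorem \ref{foliation}(1). Replace its anchor by
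$f\rho$ and its bracket by
\[
[a,b]_f=f[a,b]+\rho(a)(f)\,b-\rho(b)(f)\,a .
\]
Where $f\ne0$, this is the original structure transported by $a\mapsto fa$.
Outside the support of $f$ it is zero. By continuity it is a Lie algebroid
structure on all of $O_j$. The underlying bundle is trivial, so the structure
extends by zero to $O_j\cup(M'\setminus\operatorname{supp}f)$. These two open sets
cover $M'$, and the two algebroids define $\F'$ on them.

A Lie algebroid defining $\F'$ on $M'$ would restrict to one defining $\F_\alpha$
near $\T^3\times\{\infty\}$ in $\T^3\times\Delta\times\{0\}$. This contradicts
Theorem \ref{foliation}(2).
\end{proof}

\subsection{Poisson embeddings of orbit spaces}\label{sub:poisson}
Let a finite group $G$ act on a Poisson manifold $M$ by Poisson diffeomorphisms.
The smooth functions on an open subset $\bar U$ of $\bar M=M/G$ are the invariant
smooth functions on its preimage $U$, and they form a Poisson algebra (see
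\cite{FeOrRa09}, \cite{JoRaSn11}).

\begin{definition}
A \emph{Poisson embedding} of $\bar U$ in a Poisson manifold $P$ is a
homeomorphism $\iota$ onto a subset of $P$ such that $\iota^*$ is a homomorphism
of Poisson algebras $C^\infty(P)\to C^\infty(\bar U)$, and every smooth function
on $\bar U$ agrees near each point with a function in the image of $\iota^*$.
\end{definition}

The cotangent bundle of a Poisson manifold is a Lie algebroid in which
$[\dr f,\dr g]=\dr\{f,g\}$ and the anchor of $\dr f$ is $\{f,\cdot\}$.

\begin{lemma}\label{embedding}
If $\bar U$ has a Poisson embedding, then there is a morphism of Lie algebroids
$A\to T^*U$ whose image is locally spanned by the differentials of the invariant
functions.
\end{lemma}

\begin{proof}
The composition $\phi:U\to\bar U\to P$ is a Poisson map. By the Leibniz rule,
$\phi^*:\Omega^1(P)\to\Omega^1(U)$ preserves brackets. So $T^*P$ acts along
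$\phi$, with $\dr f$ acting as $\{\phi^*f,\cdot\}$, and the transpose of $T\phi$
is a morphism from the action algebroid $A=\phi^*T^*P$ to $T^*U$. Its image is
locally spanned by the forms $\dr(\phi^*f)$, and the functions $\phi^*f$ are
locally all the invariant functions.
\end{proof}

Let $M=\T^6\times S^2$, with angles $\theta_j,\eta_j$, $1\le j\le3$. Using the
vector fields \eqref{theta}, define
\[
\Lambda_\alpha=\sum_{j=1}^3\Theta_j\wedge\partial_{\eta_j},\qquad
\tau(\theta,\eta,z)=(-\theta,-\eta,\bar z).
\]
The six vector fields $\Theta_j,\partial_{\eta_j}$ commute, are pointwise
independent, and change sign under $\tau$. So $\Lambda_\alpha$ is a regular
Poisson structure and $\tau$ is a Poisson involution.

\begin{theorem}\label{poisson}
The orbit space $\bar M=M/\{1,\tau\}$ is the union of two open sets that admit
Poisson embeddings. If $\alpha$ is irrational, then $\bar M$ has no Poisson
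embedding in any finite dimensional Poisson manifold.
\end{theorem}

\begin{proof}
Let $\Sigma'=\{0,\pi\}^6$. The fixed point set of $\tau$ is
$\Sigma'\times(\R\cup\{\infty\})$. The quotient of its complement is itself a
Poisson manifold, and we take it as the first open set.

For $p\in\Sigma'$, use the coordinates $x=(\theta,\eta)-p\in(-\pi/2,\pi/2)^6$ and
$z'=e^{-i\alpha x_1}z\in S^2$. In these coordinates
\[
\Lambda_\alpha=\sum_{j=1}^3\partial_{x_j}\wedge\partial_{x_{j+3}},\qquad
\tau(x,z')=(-x,\overline{z'}).
\]
Identify $S^2\setminus\{\pm i\}$ with $S^1\times\R$ in such a way that conjugation
becomes $(\psi,b)\mapsto(\psi,-b)$. The quadratic forms in $(x,b)\in\R^7$ form a
finite dimensional Lie algebra $\lie q$ under the Poisson bracket. The map
\[
(x,b,\psi)\longmapsto(\text{evaluation at }(x,b),\ \psi)\in\lie q^*\times S^1
\]
is Poisson for the linear structure on $\lie q^*$ and the zero structure on $S^1$.
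It is the restriction of a proper map on $\R^7\times S^1$ whose fibers are the
orbits of $\tau$, so it induces a homeomorphism of the quotient onto its image.
The quadratic forms generate the even polynomials. By Schwarz's theorem
\cite{Schwarz75}, every invariant smooth function is therefore locally a smooth
function of these forms and of $\psi$. We thus have a Poisson embedding. The sets
obtained for the different points $p$ are disjoint and cover the fixed point set.
The union of their quotients is the second open set, and it embeds in a disjoint
union of copies of $\lie q^*\times S^1$.

Now suppose that $\bar M$ has a Poisson embedding, and let $A\to T^*M$ be the
morphism of Lemma \ref{embedding}. We restrict it to the symplectic leaf
$N=\T^6\times\{0\}$. In $T^*M|_N$ the forms $\dr\theta_j,\dr\eta_j$ commute and
span a subalgebroid that the anchor identifies with $TN$. The forms $\dr u,\dr v$
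commute and span the kernel $V$ of the anchor. Hence $T^*M|_N=TN\ltimes V$ for a
flat connection on $V$. The real and imaginary parts of $e^{-i\alpha\theta_1}z$ are
local Casimir functions, so their differentials along $N$ are flat sections of
$V$. The monodromy group is therefore generated by the rotation through
$2\pi\alpha$.

We have obtained a morphism $(\rho,\chi):A|_N\to TN\ltimes V$. Outside $\Sigma'$
the action is free, so the differentials of invariant functions span $T^*M$ and
$A|_N$ is transitive. Let $p$ be the origin of $N$. The differential at $p$ of an
invariant function is fixed by $\tau$, so it is a multiple of $\dr u$, and $u$ is
itself invariant. Thus $\rho_p=0$ and $\chi(A_p)=\R\,\dr u$. The functions
$\theta_j\eta_k$ are defined and invariant near $p$. Their differentials have no
component in $V$, and their Hamiltonian vector fields on $N$ span the action of
$\lie{gl}_3$ on $\R^3\oplus(\R^3)^*$. So $p$ is a standard zero. By Theorem
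\ref{obstruction} the line $\R\,\dr u$ has a finite orbit, which means that
$\alpha$ is rational.
\end{proof}

\begin{remark}
We have not decided whether $\bar M$ has a Poisson embedding for rational
$\alpha$, nor whether gluing of Lie algebroids can fail in dimension less than
five. Theorem \ref{poisson} uses the holonomy of a symplectic leaf, and it does
not settle the embedding problem for quotients of symplectic manifolds by compact
groups.
\end{remark}

\end{document}
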